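# A short proof that regular separability of VASS languages is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czerwiński and Zetzsche proved that regular separability of a VASS language from the language of a one-dimensional VASS, a coverability VASS or an integer VASS is decidable. Keskin and Meyer extended this to two arbitrary VASS. We prove all of these decidability results by one elementary induction. The proof assumes no theorem about VASS or about separability of languages, not even decidability of reachability.

## 1. Introduction

A *vector addition system with states* (VASS) is a finite automaton with a source state and a target state. Each transition carries a letter or $\varepsilon$, and an integer update for each of finitely many counters. A path from source to target is *accepting* if the counters, started at $0$, stay nonnegative and end at $0$. The language $L(V)$ consists of the labels of accepting paths. A *coverability VASS* drops the condition "end at $0$". A *$\mathbb Z$-VASS* drops the condition "stay nonnegative".

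A *separator* of languages $K$ and $L$ is a regular language that contains $K$ and is disjoint from $L$. We write $K\mid L$ if one exists. The main result of Czerwiński and Zetzsche is the following.

**Theorem A** ([CZ20, Theorems 7–9]). *Given a VASS $V_1$ and a system $V_2$ that is (i) a one-dimensional VASS, (ii) a coverability VASS, or (iii) a $\mathbb Z$-VASS, it is decidable whether $L(V_1)\mid L(V_2)$.*

We prove the following stronger statement, first obtained by Keskin and Meyer [KM24].

**Theorem B.** *Given two VASS $V_1,V_2$, one can decide whether $L(V_1)\mid L(V_2)$, and compute a separator if one exists.*

Theorem B implies Theorem A. Part (i) is a special case. For (ii), add an $\varepsilon$-transition from the target to a new target state, with $\varepsilon$-loops that decrement single counters. For (iii), replace each counter by two, which accumulate its increments and its decrements respectively. Then add a new target state as before, with $\varepsilon$-loops that decrement both members of a pair together.

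### Previous proofs

Before [CZ20], decidability was known when both languages are commutative [CCLP17b], both one-dimensional [CL17], both coverability languages [CLM+18], or both $\mathbb Z$-VASS languages [CCLP17a].

The three parts of Theorem A have separate proofs in [CZ20]. Part (iii) uses a geometric classification of separators, a dimension reduction, the KLMST decomposition, Lambert's iteration lemma, amalgamation of runs, and the separability theorem of [CCLP17b].

The only other proof we know is that of [KM24], which also establishes Ackermann-completeness. It fixes one language to be a Dyck language and decomposes *doubly-marked graph transition sequences*. These carry intermediate markings, a modulus and four notions of acceptance. An invariant called *faithfulness* lets finite automata check the intermediate markings. The algorithm ends by calling the $\mathbb Z$-VASS separability algorithm of [CCLP17a].

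### What is new

The contribution is the proof. It rests on two choices.

1. We treat the two languages symmetrically, as sets of paths in one graph. Each recursive call uses the edges of its own graph as the alphabet.
2. We never impose an intermediate marking. When a counter is known to enter a component with value $v$, we only subtract $v$ there. The resulting language lies between the piece under study and the original language, and this is enough for separability (Lemma 3).

As a result, markings, the modulus, faithfulness and calls to other separability algorithms all disappear. What remains is close to a plain proof that VASS reachability is decidable. Any proof of Theorem A must contain or cite such a proof, because $L\mid\Sigma^*$ holds exactly when $L$ is empty. We do not reprove the complexity bound of [KM24].

### Borrowed ideas

The scheme "decompose or pump" is due to Mayr, Kosaraju and Lambert [May81, Kos82, Lam92]; see also the exposition [Las18]. Our rank is a shortened form of Kosaraju's. Lemma 1 is the transduction trick of [CCLP17a, CZ20]. Lemma 2 is Rackoff's argument [Rac78], used for a similar purpose in [LS19]. Removing bounded coordinates and then testing a lattice condition follows [CG06, CCLP17b, RKZ25]. Fooling an automaton with powers of a difference cycle inside Lambert's iteration comes from [KM24]. We prove everything we use from these sources.

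### Standard facts

Besides the closure properties of regular languages, we use four classical facts.

* **Euler's theorem.** For an integer vector $z$ indexed by the edges of a graph, put $\partial z=\sum_e z(e)([\mathrm{head}\,e]-[\mathrm{tail}\,e])$, where $[q]$ is the unit vector of the vertex $q$. If the graph is strongly connected, $z$ is positive on all edges and $\partial z=[q]-[p]$, then some path from $p$ to $q$ uses each edge $e$ exactly $z(e)$ times.
* **Linear systems** [Pot91]. The solutions over $\mathbb N$ of an integer system of linear equations and non-strict inequalities form a set $F+H$. Here $F$ is a finite set of solutions and $H$ is the monoid of solutions of the homogeneous system. One can compute $F$ and a finite generating set of $H$.
* **Smith normal form.** Membership in a subgroup $\Lambda\le\mathbb Z^n$ given by generators is decidable. If $x\notin\Lambda$, one can compute a homomorphism from $\mathbb Z^n$ to a finite abelian group that vanishes on $\Lambda$ but not on $x$.
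* **Multisets** [DM79]. Finite multisets over a well-order are well-ordered, in such a way that replacing an element by finitely many smaller ones (possibly none) gives a smaller multiset.

## 2. Two lemmas

Separability is symmetric, by complementation. It obeys three rules, all effective.

* **(U)** If $K=\bigcup_aK^a$ and $L=\bigcup_bL^b$ are finite unions and $S_{ab}$ separates $K^a$ from $L^b$, then $\bigcup_a\bigcap_bS_{ab}$ separates $K$ from $L$.
* **(R)** If finitely many regular sets $R$ cover $K$ or cover $L$, and $K\cap R\mid L\cap R$ for each of them, then $K\mid L$. Indeed, if they cover $K$ and $S_R$ are the separators, take $\bigcup_R(S_R\cap R)$.
* **(M)** For a morphism $h$, we have $h(K)\mid L$ if and only if $K\mid h^{-1}(L)$. A separator $S$ of the first pair gives the separator $h^{-1}(S)$ of the second. A separator $S$ of the second gives the separator $h(S)$ of the first.

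### One graph, two sets of counters

A *net* $\mathcal N$ is a finite directed multigraph with edge set $E$, a source $s$, a target $t$, and two disjoint finite sets $C_1,C_2$ of counters. Each counter $c$ gives each edge $e$ a weight $c(e)\in\mathbb Z$.

Paths are words over $E$. Let $P$ be the regular set of paths from $s$ to $t$, and let $\Psi(\pi)\in\mathbb Z^E$ count the edges of a path $\pi$. Put $c(z)=\sum_e z(e)c(e)$ and $c(\pi)=c(\Psi(\pi))$. Along a path, each edge adds its weight to the value of $c$. Counters start at $0$ unless we say otherwise. For $i=1,2$ define

$$L_i(\mathcal N)=\{\pi\in P:\text{ every } c\in C_i \text{ stays nonnegative along }\pi\text{ and } c(\pi)=0\}.$$

Each of these languages ignores the counters of the other. The net is *separable* if $L_1(\mathcal N)\mid L_2(\mathcal N)$.

**Lemma 1.** *From VASS $V_1,V_2$ one can compute a net that is separable if and only if $L(V_1)\mid L(V_2)$. Separators transfer effectively.*

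*Proof.* Let $P_i$ be the set of source-to-target paths of $V_i$, let $A_i\subseteq P_i$ be the accepting ones, and let $\lambda_i$ be the labelling morphism. Thus $L(V_i)=\lambda_i(A_i)$.

Let $\mathcal N$ be the usual product. Its vertices are pairs of states. An edge is either a pair of transitions with the same letter, or an $\varepsilon$-transition of one VASS while the other stays in place. Let $C_i$ be the counters of $V_i$, and let the morphism $h_i$ project paths of $\mathcal N$ to paths of $V_i$. Then $L_i(\mathcal N)=P\cap h_i^{-1}(A_i)$.

A path of $P_1$ and a path of $P_2$ have the same label exactly when they are the two projections of a path of $P$. Hence $h_1(L_2(\mathcal N))=P_1\cap\lambda_1^{-1}(L(V_2))$. Applying (M) and (R) twice gives

$$\lambda_1(A_1)\mid L(V_2)\iff A_1\mid h_1(L_2(\mathcal N))\iff L_1(\mathcal N)\mid L_2(\mathcal N).\qquad\square$$

### Pumps

Fix a strongly connected graph $G$, a vertex $p$, and a set $I$ of counters on $G$ with initial values $v\in\mathbb N^I$. A *pump* is a path $u$ from $p$ to $p$ along which every $c\in I$ stays nonnegative and has $c(u)>0$. A counter *escapes $B$* on a path if at some moment it exceeds $B$ without having been negative before.

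**Lemma 2.** *One can compute a number $B$, at least as large as every $v(c)$, with the following property. If there is a path from $p$ on which every counter of $I$ escapes $B$, then there is a pump.*

*Proof.* Let $G$ have $r$ vertices. Let $M\in\mathbb N$ bound the entries of $v$, and let $W\in\mathbb N$ bound the absolute values of the weights. Define

$$B_0=M,\qquad \ell_0=r,\qquad B_k=M+W\ell_{k-1},\qquad \ell_k=\ell_{k-1}+r(B_k+1)^k .$$

We prove the following by induction on $k$.

> Take any $k$ counters of $I$, any start vertex and any nonnegative start values. If all $k$ counters escape $B_k$ on some path, then from the same start there is a path to $p$, of length at most $\ell_k$, along which they stay nonnegative and end above $M$.

For $k=0$ this is strong connectivity. For $k>0$, cut the given path at the first moment when some counter $c$ exceeds $B_k$. Before that moment all $k$ values lie in $[0,B_k]$, and at that moment all are nonnegative. Deleting the portions between repeated configurations (vertex and values) shortens this prefix to length at most $r(B_k+1)^k$.

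On the rest of the path, including its first configuration, the other $k-1$ counters escape $B_k\ge B_{k-1}$. Append to the shortened prefix the path that induction provides for them. Along it, $c$ loses at most $W\ell_{k-1}$, so $c$ stays above $M$. This completes the induction.

Take $B=B_{|I|}$. $\square$

## 3. The algorithm

By Lemma 1, it suffices to decide separability of nets and to compute separators.

A *component* is a strongly connected component. Edges within components are *inner*, and the other edges are *bridges*. A counter is *active* in a component $G$ if it has nonzero weight on some edge of $G$. The *rank* of $G$ is the pair

$$(\text{number of counters active in }G,\ \text{number of edges of }G),$$

ordered lexicographically. The rank of a net is the multiset of the ranks of its components. The algorithm makes finitely many recursive calls, all on nets of smaller rank. So it terminates, and we may assume by induction that these calls answer correctly.

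### Step 1. Reduce to chains

A net is a *chain* if its components can be listed in a row, with $s$ in the first and $t$ in the last, with one bridge from each component to the next and no other bridges. Each component $G$ then has an entry vertex $p_G$ and an exit vertex $q_G$. A path of $P$ consists of all the bridges and, for each $G$, a *$G$-segment* from $p_G$ to $q_G$.

In any net, the paths of $P$ use only finitely many sequences of bridges. For each such sequence, keep just these bridges and the components visited. This gives a chain of no larger rank. The path sets of these chains cover $P$. By (R), the net is separable exactly when all these chains are.

From now on, $\mathcal N$ is a chain and $L_i=L_i(\mathcal N)$.

### Step 2. Split the languages by linear constraints

For $z\in\mathbb Z^E$, let $\mathrm{in}_{c,G}(z)$ be the sum of $z(e)c(e)$ over all edges before $G$, including the bridge into $G$. Let $\mathrm{out}_{c,G}(z)$ be the same sum with the edges of $G$ added. For $\pi\in P$ and $z=\Psi(\pi)$, these are the values of $c$ at the start and the end of the $G$-segment.

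The *$i$-forms* are the linear maps $z\mapsto z(e)$ for $e\in E$, together with all $\mathrm{in}_{c,G}$ and $\mathrm{out}_{c,G}$ for $c\in C_i$. Let $X_i\subseteq\mathbb N^E$ be the solution set of

$$\partial z=[t]-[s],\qquad c(z)=0\ \text{ for all } c\in C_i,\qquad\text{every $i$-form is nonnegative at } z .$$

Then $\Psi(L_i)\subseteq X_i$. Compute a representation $X_i=F_i+H_i$, where $H_i$ is defined by the same system with $\partial z=0$. Let $\Lambda_i$ be the group generated by $H_i$. Call an $i$-form *bounded* if it vanishes on $H_i$. A bounded $i$-form is constant on each coset of $\Lambda_i$.

Fix $x_1\in F_1$ and $x_2\in F_2$, and put

$$K_i=\{\pi\in L_i:\Psi(\pi)\in x_i+H_i\}.$$

Each $L_i$ is a finite union of such sets. By (U), it suffices to solve the following task for every pair $(x_1,x_2)$.

> **Task.** Compute a separator of $K_1$ and $K_2$, or establish that $\mathcal N$ is inseparable.

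**Reversal.** Reverse all edges, negate all weights and swap $s$ and $t$. This mirrors the languages $L_i$ and $K_i$. It preserves $X_i$, $H_i$ and the rank, and it exchanges $\mathrm{in}_{c,G}$ and $\mathrm{out}_{c,G}$ on vectors with $c(z)=0$. So we may equally solve the task for the reversed chain.

### Step 3. Try to unfold a component

Let $G$ be a component, $f$ an integer weighting of its edges, $B\in\mathbb N$, and $v,v'\in[0,B]$. Let $R=R_B(f,v,v')$ be the set of paths in $P$ along whose $G$-segment a counter with weights $f$, started at $v$, stays in $[0,B]$ and ends at $v'$. This set is regular.

The *unfolding* $\mathcal N'$ for $R$ replaces $G$ by the following graph.

* It has a vertex $(q,j)$ for each vertex $q$ of $G$ and each *level* $j\in[0,B]$.
* Each edge $e\colon q\to q'$ of $G$ has a copy $(q,j)\to(q',j+f(e))$ whenever both levels lie in $[0,B]$. Copies inherit all weights.
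* There is a new entry vertex with an edge $e_{\rm in}$ to $(p_G,v)$, and a new exit vertex with an edge $e_{\rm out}$ from $(q_G,v')$. All weights on these two edges are $0$.

The new entry and exit vertices take over the roles of $p_G$ and $q_G$ as ends of bridges, or as source and target.

Let $h$ be the morphism that sends copies to their originals, erases $e_{\rm in}$ and $e_{\rm out}$, and fixes all other edges. It maps the set $P'$ of source-to-target paths of $\mathcal N'$ bijectively onto $R$, and $h(L_i(\mathcal N'))=L_i\cap R$. In particular,

$$K_i\cap R\ \subseteq\ h(L_i(\mathcal N'))\ \subseteq\ L_i\qquad(i=1,2).\tag{1}$$

**Lemma 3.** *Let $\mathcal N'$ be the unfolding for $R$, possibly with altered weights. Suppose that it satisfies (1) and has smaller rank than $\mathcal N$. Then a recursive call on $\mathcal N'$ either yields a separator of $K_1\cap R$ and $K_2\cap R$, or shows that $\mathcal N$ is inseparable.*

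*Proof.* If $S'$ is a separator for $\mathcal N'$, then $h(S'\cap P')$ separates $K_1\cap R$ from $K_2\cap R$. This follows from the left inclusions in (1) and the injectivity of $h$ on $P'$.

If $S$ is a separator for $\mathcal N$, then $h^{-1}(S)$ is one for $\mathcal N'$, by the right inclusions. So if $\mathcal N'$ is inseparable, then so is $\mathcal N$. $\square$

**Case 1: for some $i$ and some inner edge $e$, the $i$-form $z\mapsto z(e)$ is bounded.**

Every path of $K_i$ uses $e$ exactly $B=x_i(e)$ times. Let $G$ be the component of $e$, and let $f$ be $1$ on $e$ and $0$ elsewhere. Then $K_i\subseteq R=R_B(f,0,B)$.

In the unfolding for $R$, the level never decreases and every copy of $e$ raises it. So each new component has fewer edges than $G$ and no more active counters. The rank drops, and Lemma 3 with (R) solves the task.

**Case 2: the counters with known entry values cannot all escape.**

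For a component $G$, let $I_G$ be the set of counters $c\in C_1\cup C_2$ that are active in $G$ and for which $\mathrm{in}_{c,G}$ is bounded. Boundedness here refers to the side $i$ with $c\in C_i$. For $c\in I_G\cap C_i$, put $v(c)=\mathrm{in}_{c,G}(x_i)\ge0$. On every path of $K_i$, this counter enters $G$ with value $v(c)$. Let $B$ be given by Lemma 2 for $G$, $p_G$, $I_G$ and $v$.

Case 2 applies if, for some $G$, there is no path in $G$ from $p_G$ on which all counters of $I_G$, started at $v$, escape $B$. This is decidable, because a finite automaton can check whether a counter escapes $B$. Case 2 also applies if the same condition holds in the reversed chain, and then we work with that chain.

On each $G$-segment, some $c\in I_G$, started at $v(c)$, fails to escape $B$. So $P$ is covered by the following finitely many regular sets, with $c$ ranging over $I_G$:

* the set $R_c^-$ of paths on whose $G$-segment $c$, started at $v(c)$, becomes negative without having exceeded $B$;
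* the sets $R_B(c,v(c),v')$ for $v'\in[0,B]$.

By (R), we may treat these sets one at a time. Let $c\in C_i$. The set $R_c^-$ is disjoint from $K_i$, so separation within it is trivial.

For $R=R_B(c,v(c),v')$, take the unfolding and alter the weights of $c$ as follows:

$$c(e_{\rm in})=-v(c),\qquad c(e_{\rm out})=v',\qquad c=0\text{ on all copies of edges of }G.$$

Now $c$ is active in none of the new components, and no counter has become active, so the rank drops.

We check that (1) still holds. Only $c$ has changed. Take $\pi'\in P'$ and $\pi=h(\pi')$. On both paths, the part in question changes $c$ by $v'-v(c)$, so $c$ has the same values before and after that part. Suppose that $c$ enters it with value $w$. Between $e_{\rm in}$ and $e_{\rm out}$, the value of $c$ on $\pi'$ is constantly $w-v(c)$. Its value on $\pi$ is $w-v(c)+j$, where $j\ge0$ is the current level.

Hence $\pi'\in L_i(\mathcal N')$ implies $\pi\in L_i$. Conversely, if $\pi\in K_i$, then $w=v(c)$, and so $\pi'\in L_i(\mathcal N')$. This proves (1), and Lemma 3 solves the task.

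### Step 4. Test for a common integer solution

Suppose that neither Case 1 nor Case 2 applies.

**Case 3: the cosets $x_1+\Lambda_1$ and $x_2+\Lambda_2$ are disjoint.**

Equivalently, $x_1-x_2\notin\Lambda_1+\Lambda_2$, which is decidable. Compute a homomorphism $\varphi$ from $\mathbb Z^E$ to a finite abelian group that vanishes on $\Lambda_1+\Lambda_2$ and has $\varphi(x_1)\ne\varphi(x_2)$. The regular language $\{\pi\in E^*:\varphi(\Psi(\pi))=\varphi(x_1)\}$ separates $K_1$ from $K_2$.

**Case 4: the cosets have a common point $z$.**

The algorithm answers "inseparable". It remains to justify this answer.

## 4. In Case 4 the net is inseparable

The vector $z$ may have negative entries, so it need not describe a path. For instance, $\{a^nb^n\}$ and $\{a^nb^{2n+1}\}$ are disjoint, but they "meet at $n=-1$" and are inseparable.

Fix any complete deterministic finite automaton over $E$. We construct a path in $L_1$ and a path in $L_2$ that lead it to the same state.

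Let $k$ be the factorial of its number of states. For every word $\gamma$ and every positive multiple $m$ of $k$, the words $\gamma^k$ and $\gamma^{k+m}$ act identically on the states.

### Ingredients

Let $a_i$ be the sum of the generators of $H_i$. Every unbounded $i$-form is at least $1$ at $a_i$. Since Case 1 fails, both $a_1$ and $a_2$ are positive on all inner edges. Replace $a_2$ by a multiple of itself so that

$$g=a_2-a_1$$

is also positive on all inner edges.

Since Case 2 fails, Lemma 2 gives each component $G$ a pump $u_G$ at $p_G$ for the counters $I_G$ and their values $v$. It also gives a pump in the reversed chain. Let $d_G$ be the mirror image of that pump, a cycle at $q_G$.

Choose a positive multiple $m$ of $k$ so large that the following hold.

* **(a)** $z+ma_i\in X_i$ for $i=1,2$.
* **(b)** $m>|c(u_G)|$ and $m>|c(d_G)|$ for all counters $c$ and components $G$.
* **(c)** The vectors $y=z+ma_1-kg$ and $y'=ma_1-kg-\sum_G\big(\Psi(u_G)+\Psi(d_G)\big)$ are positive on all inner edges.

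Conditions (b) and (c) clearly hold for large $m$. For (a), note that $z+ma_i\in x_i+\Lambda_i$. So this vector satisfies the equations of $X_i$ and agrees with $x_i$ on the bounded $i$-forms. The unbounded $i$-forms grow with $m$.

We have $\partial y=[t]-[s]$ and $\partial y'=\partial g=0$. Summing these equations over all vertices after a bridge shows that $y$ is $1$ on that bridge, while $y'$ and $g$ are $0$ on it. Hence the restrictions of $y$, $y'$ and $g$ to a component $G$ have boundaries $[q_G]-[p_G]$, $0$ and $0$. By Euler's theorem, they are the edge counts of a path $\alpha_G$ from $p_G$ to $q_G$ and of cycles $\beta_G$ and $\gamma_G$ at $q_G$, respectively. If $G$ has no edges, all these paths are empty.

### The two paths

Put $k_1=k$ and $k_2=k+m$. For $n\in\mathbb N$, let $\pi_i(n)\in P$ be the path whose $G$-segment, for each $G$, is

$$u_G^{\,n}\ \ \alpha_G\gamma_G^{k_i}\ \big(\beta_G\gamma_G^{k_i}\big)^n\ \ d_G^{\,n}.\tag{2}$$

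The paths $\pi_1(n)$ and $\pi_2(n)$ differ only in having $\gamma_G^k$ or $\gamma_G^{k+m}$ at certain places. So they lead the automaton to the same state. We show that $\pi_i(n)\in L_i$ for all large $n$. Below, $O(1)$ denotes a bound independent of $n$.

Since $ma_1+(k_i-k)g=ma_i$, counting edges in (2) gives

$$\Psi(\pi_i(n))=(z+ma_i)+nma_i .\tag{3}$$

By (a), this vector lies in $X_i$. Thus every $c\in C_i$ ends at $0$ and is nonnegative at both ends of every $G$-segment. If $c$ is not active in $G$, it is constant on that segment. So let $c$ be active in $G$, and consider the three parts of (2).

**The part $u_G^n$.** We claim that, for large $n$, the counter stays nonnegative on this part and ends it with value at least $n$.

* If $\mathrm{in}_{c,G}$ is bounded, then $c\in I_G$. The vector (3) lies in $x_i+\Lambda_i$, so $c$ enters $G$ with value $v(c)$. The claim holds because $u_G$ is a pump.
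* Otherwise, $c$ enters $G$ with value at least $nm$, by (3) and (a). By (b), each copy of $u_G$ lowers it by at most $m-1$. So its value is at least $n$ before and after each copy, and at least $n-O(1)$ within the copies.

**The part $d_G^n$.** The same argument in the reversed chain shows that, for large $n$, the counter is nonnegative on this part and begins it with value at least $n$.

**The middle part.** This is a fixed path followed by $n$ copies of a fixed cycle. We have just shown that $c$ is at least $n$ at its two ends. The values of $c$ before and after the copies of the cycle form an arithmetic progression. Its first term is at least $n-O(1)$ and its last term is at least $n$. Hence $c\ge n-O(1)$ throughout the middle part.

There are finitely many counters and components. So for large $n$ we have both $\pi_1(n)\in L_1$ and $\pi_2(n)\in L_2$. The automaton accepts both paths or neither, so it does not separate $L_1$ from $L_2$. As the automaton was arbitrary, $\mathcal N$ is inseparable.

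This completes the proof of Theorem B, and hence of Theorem A. $\blacksquare$
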